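\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\zp}{{\mathbb Z_p}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\Det}{\mathrm{Det}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Section}[2]{\par\bigskip\bigskip{\large #1\,.\ \ {\sc #2}}\par\nopagebreak\smallskip}
\newenvironment{stmt}[1]{\begin{description}\item[{\normalfont\scshape #1.}]\em}{\end{description}}
\newcommand{\proof}{{\sc Proof.}\ \ }

\begin{document}
\title{Equivariant Iwasawa theory of elliptic curves\,:\\ non-abelian $p$-extensions}
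\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In [17] Ritter and Weiss derive the main conjecture of equivariant Iwasawa theory, for pro-$p$ groups with an abelian subgroup of index $p$, from congruences between abelian $p$-adic $L$-functions and the hypothesis $\mu=0$. The proofs for general groups, [18] and [9], take the same road. For an elliptic curve the corresponding conjecture is that of [5] and [7]. There are results for curves with complex multiplication [2], and some congruences in false Tate curve extensions [1],\,[6]. In general, however, both ingredients of [17] are missing: the abelian main conjectures over the intermediate fields, and the congruences.

We prove the conjecture for semistable curves over a class of extensions with group $P\times\Z_p^2$, where $P$ can be any finite $p$-group. No $\mu$-invariant is assumed to vanish, and the congruences come out as a consequence.

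Here is the set-up. Let $E/\Q$ be a semistable elliptic curve of conductor $N$ and $p\ge5$ a prime of good ordinary reduction, with unit root $\alpha$. We suppose that the Galois representation on $E[p]$ is surjective and is ramified at every prime dividing $N$; this excludes finitely many $p$. Let $k$ be an imaginary quadratic field of discriminant prime to $6N$, in which $p$ splits and an odd number of the prime divisors of $N$ are inert. Let $k_\infty/k$ be its $\Z_p^2$-extension and $\Ga=G(k_\infty/k)$.

A prime of a number field is {\em admissible} if the rational prime below it is prime to $pN$ and splits in $k$. A number field is {\em admissible} if it lies in a finite Galois $p$-extension of $\Q$ ramified only at admissible primes. Such fields are totally real. If $L/F$ is a Galois extension of admissible fields with group $P$, then $K=Lk_\infty$ has $G=G(K/Fk)=P\times\Ga$. We fix a finite set $\Si$ of admissible primes of $F$ containing those ramified in $L$, fix embeddings of $\overline\Q$ in $\mathbb C$ and $\mathbb C_p$, and use the following notation.

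\begin{itemize}
\item[] $W$ is the ring of Witt vectors of $\overline{\mathbb F}_p$, and $\La=W[[\Ga]]$.

\item[] $\Phi$ is a square matrix over $\zp[[G]]$ which represents, in degrees $1$ and $2$, the $\Si$-imprimitive ordinary Selmer complex of $E$ over $K$ (see \S1).

\item[] For a character $\rho$ of $P$, with induction $\rho^\sharp$ to $\Q$, and a character $\kappa$ of $\Ga$ of finite order,
$$\cL_\Si(\rho\kappa)=\varepsilon(\rho\kappa)\,L_\Si(E/Fk,\rho\kappa,1)\big/\,\Omega^{\rho^\sharp(1)}\,.$$
Here $\Omega$ is Hida's canonical period of $E$, and $\varepsilon$ is the product, over the two primes $\fp|p$ of $k$, of the usual factors $\varepsilon_\fp$. If $\kappa$ has conductor exponent $n\ge1$ at $\fp$, with Gauss sum $\tau_\fp=\kappa_\fp(p)^{-n}\sum_{a\in(\Z/p^n)^\times}\kappa_\fp(a)e^{2\pi ia/p^n}$, then $\varepsilon_\fp=(\alpha^{-n}\tau_\fp)^{\rho^\sharp(1)}\det\rho^\sharp(\Fr_p)^{-n}$. If $n=0$, then $\varepsilon_\fp=\det(1-\alpha^{-1}B)\det(1-\alpha^{-1}B^{-1})$ with $B=\kappa(\Fr_\fp)\rho^\sharp(\Fr_p)$.
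\end{itemize}

\begin{stmt}{Theorem} Let $L/F$ be as above and $|P|=p^c$.

{\rm(a)} For each character $\rho$ of $P$ there is a unique unit $u(\rho)$ of $\La[\mu_{p^c}]$ such that, for all $\kappa$,
$$\cL_\Si(\rho\kappa)=\kappa(u(\rho))\cdot\det\big((\rho\kappa)(\Phi)\big)\,.$$

{\rm(b)} Suppose that $P$ is abelian, or that every prime of $F$ ramified in $L$ has norm $\equiv1\bmod p^{m}$, where $m=c^4+c^3+c$. Then $u\in\Det(\La[P]^\times)$. In other words, after a change of basis over $W[[G]]$,
$$\det\big((\rho\kappa)(\Phi)\big)=\cL_\Si(\rho\kappa)\qquad\text{for all $\rho$ and $\kappa$.}$$
\end{stmt}

Part (b) is the main conjecture for $E$ and $K/Fk$, without any uniqueness assertion. Indeed, over every localization of $W[[G]]$ that makes the Selmer complex acyclic, the new matrix defines an element of $K_1$ which interpolates the $L$-values and whose boundary is the class of the complex. By Lemma 1, inverting $\La\setminus p\La$ always gives such a localization. The Ore set $S^*$ of [5] gives one under the torsion hypothesis made there.

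Every $p$-group occurs in (b), already for $F=\Q$. The theorem of Scholz and Reichardt [20,\,\S2.1] realizes $P$ with all ramified primes congruent to $1$ modulo any prescribed power of $p$, and $k$ can be chosen afterwards. Part (b) also covers all layers of the $p$-class field tower of an admissible field. Part (a) implies, for every $L/F$, that $L(E/Fk,\rho\kappa,1)\ne0$ if, and only if, the Bloch--Kato Selmer group of $V_pE\otimes\rho\kappa$ vanishes.

The theorem has limits. It says nothing about groups $P$ of order divisible by other primes, or about $L$ ramified at $pN$, and it does not separate $E$ from its twist by $k$. We have not been able to remove the congruence condition from (b).

For $L=\Q$ the theorem is due to Kato and Skinner--Urban [21]. Over other totally real fields Wan [24] has proved one divisibility, at the trivial tame character. These two results are our starting point. In \S1 they give the abelian conjecture for the {\em product} over a Galois orbit of characters. In \S2 and \S3 we separate the members of an orbit, by deforming them with auxiliary primes and applying a theorem of Monsky [13]. In \S4 and \S5 we pass to non-abelian groups. This uses the logarithmic pseudomeasure and the modified restriction map of [17], with class field theory taking the place of the congruences.

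The families of \S2 are made by Taylor--Wiles patching, in the ultrafilter form of [22], and their primes are chosen like the core vertices of [12]. Tame deformations of $p$-adic $L$-functions are also studied in [10] and [11].

\Section{1}{The abelian data}

Until the end of \S3, $F$ is any admissible field and $\Si$ any finite set of admissible primes of $F$. Let $A_{F,\Si}$ be the Galois group of the maximal abelian $p$-extension of $F$ unramified outside $\Si$. It is finite, and $\chi$ will denote a character of such a group. We write $\sim$ for equality up to a unit. A bar denotes reduction modulo the maximal ideal of the $p$-adic coefficients.

Let $R$ be a profinite local ring with finite residue field, on which $G_{Fk}$ acts through a homomorphism to a pro-$p$ subgroup of $R^\times$, unramified outside $p$ and $\Si$. Consider the Selmer complex [14],\,[7] of $T_pE\otimes R$ over $Fk$, with the ordinary condition at $p$, the unramified condition at $N$, and no condition at $\Si$. It is perfect and commutes with change of $R$; at $N$ this uses that $E[p]$ is ramified. As $E(Fk)[p]=0$, its residual cohomology lies in degrees $1$ and $2$, and its Euler characteristic is $0$. So it is represented by a square matrix.

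For $R=\zp[[G]]$ this matrix is $\Phi$. For $R=\zp[[\Ga]][A_{F,\Si}]$ we call its determinant $d_{F,\Si}$. Adding a prime to $\Si$ multiplies the determinant, up to a unit, by the Euler factors
$$\mathcal E_w=1-a_w(E)\,\mathrm Nw^{-1}\Fr_w+\mathrm Nw^{-1}\Fr_w^2$$
of the two primes $w$ of $Fk$ above it. An admissible prime is {\em silent} if the reduction of $E$ there has no rational point of order $p$. Its local cohomology is then zero and $\mathcal E_w$ is a unit. Otherwise $\overline{\mathcal E}_w\sim(\Fr_w-1)^i$ with $i=1$ or $2$.

We take three facts from the literature.

\begin{itemize}
\item[(A)] Let $\Omega_F$ be the canonical period of the base change to $F$ of the newform of $E$, so $\Omega_\Q=\Omega$. There are elements $\Theta_{F,\Si}\in\La[A_{F,\Si}]$ with
$$(\chi\kappa)(\Theta_{F,\Si})=\varepsilon(\chi\kappa)L_\Si(E/Fk,\chi\kappa,1)/\Omega_F\,.$$
The ideal $(\Theta_{F,\Si})$ is stable under the Frobenius of $W$.
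\item[(B)] At the trivial character, $\Theta_{F,\emptyset}(1)$ divides $d_{F,\emptyset}(1)$ in $\La$.
\item[(C)] $\Theta_{\Q,\emptyset}\sim d_{\Q,\emptyset}$, and this element is not divisible by $p$.
\end{itemize}

The element in (A) is the Rankin--Selberg measure of Hida [8] and Perrin-Riou [15], normalized as in [24,\,\S7.3] and projected to $\Ga\times A_{F,\Si}$. Since integrality in the group ring matters to us, we recall why it holds. One multiplies a theta measure by an Eisenstein measure, and the Fourier coefficients of both are integral combinations of group elements. One then takes the trace to level $Np$ of the ordinary projection, and applies an integral linear form that depends only on $E$ and $F$. Omitting the ideals that meet $\Si$ changes only the level, prime to $p$, from which the trace is taken, and such traces preserve integrality. The local constants away from $p$ are units of $\La[A_{F,\Si}]$ and have been divided out. The last assertion of (A) is Shimura's reciprocity law for these $L$-values.

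Fact (B) is [24, Theorem 3] for $Fk/F$, specialized to weight two as in [3,\,\S3] and then projected to $\Ga$. The hypotheses of that theorem are met:
\begin{itemize}
\item $p$ is unramified in $F$, and $Fk/F$ is ramified at some finite prime but not at $N$;
\item the primes above $p$, and those ramified in $F/\Q$, split in $Fk$;
\item the number of inert primes above $N$ is odd, as is $[F:\Q]$;
\item over $F$ the curve is semistable, $E[p]$ has full image, and $E[p]$ is ramified at all bad primes, so that $E$ is itself a minimal modular lifting.
\end{itemize}
The Selmer group of [24] differs from the cohomology of the Selmer complex by pseudo-null local terms at $p$. Hence its characteristic ideal is generated by the determinant, and determinants commute with projection.

In (C), the equality is the two-variable main conjecture proved in [21,\,\S3.6]. The second assertion is the vanishing of the anticyclotomic $\mu$-invariant, [23] and [16].

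\begin{stmt}{Lemma 1} For every admissible $F$ one has $\Omega_F/\Omega^{[F:\Q]}\in W^\times$, \ $\Theta_{F,\Si}(1)\sim d_{F,\Si}(1)$ and $\overline{d_{F,\Si}(1)}\ne0$. For every $\chi$,
$$\prod_a\Theta_{F,\Si}(\chi^a)\sim\prod_a d_{F,\Si}(\chi^a)\,,\qquad a\in(\Z/\mathrm{ord}\,\chi)^\times\,.$$
\end{stmt}

\proof Euler factors have non-zero reduction, so the assertions at the trivial character do not depend on $\Si$. They hold for $\Q$ by (C), and every admissible field is reached from $\Q$ by cyclic steps $F'/F$ of degree $p$. For such a step, with $\Si$ containing its ramified primes,
$$\Theta_{F',\Si}(1)=\frac{\Omega_F^p}{\Omega_{F'}}\prod_\chi\Theta_{F,\Si}(\chi)\,,\qquad d_{F',\Si}(1)\sim\prod_\chi d_{F,\Si}(\chi)\,,$$
where $\chi$ runs through the characters of $G(F'/F)$. By induction both products lie in $\La$ and reduce to unit multiples of $\overline{d_{F,\Si}(1)}^{\,p}\ne0$. So the ratio of periods lies in $W$ by (A), and it is a unit by (B). The quotient $d_{F',\Si}(1)/\Theta_{F',\Si}(1)\in\La$ then reduces to a unit, hence is one.

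For the last formula, apply this to the fields cut out by $\chi$ and by $\chi^p$, and divide. This proves Lemma 1.

By Weierstrass preparation and the last assertion of (A), the ideal $(\Theta_{F,\Si})$ has a generator $\theta_{F,\Si}$ with coefficients in $\zp$. From now on we drop the index $F$. The reductions of $\theta_\Si(\chi)$ and $d_\Si(\chi)$ do not depend on $\chi$ and are both $\sim\bar d_\Si:=\overline{d_\Si(1)}$.

\Section{2}{Auxiliary primes}

As $p\ge5$, the group $\mathrm{SL}_2(\zp)$ is perfect and lies in the Galois image on $T_pE$. It therefore still does so over any solvable extension of $\Q$.

\begin{stmt}{Lemma 2} {\rm(a)} Suppose $r\in F^\times$ is not a $p^n$-th power, and let $n'\ge n$. Then $r$ fails to be a $p^n$-th power at infinitely many silent primes of degree one and norm $\equiv1\bmod p^{n'}$.

{\rm(b)} Characters $G_{F_v}\to\Z/p^n$, given for $v$ in a finite set, extend to a character of $G_F$ whose other ramified primes are silent.
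\end{stmt}

Indeed, since $\mu_p\not\subset F$, the element $r$ is not a $p^n$-th power in $Fk(\mu_{p^{n'}})$. Choose a Frobenius that is trivial on this field, moves $r^{1/p^n}$, and acts as $-1$ on $E[p]$. This gives (a). For (b), enlarge the given set to a set $S$ containing the primes above $p$, with trivial characters at the added primes. By (a), the finite group $H^1(G_{F,S},\mu_{p^n})$ injects into its localizations at finitely many silent primes outside $S$. Once these are allowed to ramify, Poitou--Tate duality shows that there is no obstruction.

Fix a non-principal ultrafilter on the natural numbers. The words ``limit'' and ``almost all'' refer to it. A {\em family} through $\chi$ consists of
\begin{itemize}
\item a group $Z\simeq\Z_p^r$, written multiplicatively;
\item homomorphisms $\nu_n:G_F\to Z/Z^{p^{m_n}}$, with $m_n\to\infty$;
\item finite sets $\Si_n$ of admissible primes, containing those ramified in $\chi$ or $\nu_n$, in which the number of non-silent primes is bounded.
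\end{itemize}
Let $O$ be the ring of integers of a sufficiently large finite extension of $\Q_p$, and let $R=O[[\Ga\times Z]]$, with maximal ideal $\mathfrak m$. Each $R/\mathfrak m^j$ is a finite quotient of $O[[\Ga]][Z/Z^{p^{m_n}}]$ for almost all $n$. Hence the images of $d_{\Si_n}$ and $\theta_{\Si_n}$ under $\chi\nu_n$ have limits $d_\chi,\theta_\chi\in R$. Replacing $\chi$ by $\chi^a$ defines $d_{\chi^a},\theta_{\chi^a}$, with the same reductions.

The minimal Selmer complexes over $R/\mathfrak m^j$ have bounded rank. So they too have a limit, a complex $C$ over $R$ with determinant $\sim d_\chi$. Localization maps, long exact sequences and Poitou--Tate duality pass to the limit, because modulo $\mathfrak m^j$ they concern finite groups of bounded order.

We view elements of $R$ as functions of a character $x$ of $Z$, with values power series on $\Ga$. If $\zeta$ is a character of $Z$ of finite order and $p^j$ kills $\chi$ and $\zeta$, then Lemma 1 gives in the limit
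\begin{equation}\tag{2.1}
\prod_a d_{\chi^a}(\zeta^a)\sim\prod_a\theta_{\chi^a}(\zeta^a)\,,\qquad a\in(\Z/p^j)^\times\,.
\end{equation}

Now let $\Si$ be exactly the set of primes ramified in $\chi$. By Lemma 2 there is a family with the following properties: $r\ge2$; the $\nu_n$ are unramified at $\Si$, and $\Si_n\setminus\Si$ consists of silent primes; $(\chi,\nu_n)$ maps onto $\mathrm{im}\,\chi\times Z/Z^{p^{m_n}}$; and the Frobenius elements of the primes in $\Si$ map to distinct members of a fixed basis of $Z$. We call this a {\em silent family}.

Let $s$ generate the subgroup of $\Ga$ on which complex conjugation acts by $-1$. By a prime factor we always mean one that stays prime when $O$ is enlarged. The next lemma ties a given prime factor to a trivial zero.

\begin{stmt}{Lemma 3} In a silent family, let $h\not\sim s-1$ be a prime factor of $d_\chi$. There are $g\in Z\setminus Z^p$ and a family with group $Z'=Z\times\sigma_1^{\zp}\times\dots\times\sigma_e^{\zp}$, with limits $d',\theta'$, such that the following hold with $y=gs$.

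{\rm(i)} No $gs^a-1$ with $a\in\zp$ divides $\bar d_\chi\bar\theta_\chi$.

{\rm(ii)} Restriction, that is, putting all $\sigma_i=1$, takes $d'_{\chi^a}$ and $\theta'_{\chi^a}$, up to units, to the products of $d_{\chi^a}$ and $\theta_{\chi^a}$ with $\big((gs-1)(gs^{-1}-1)\big)^{2e}$.

{\rm(iii)} Let $h'$ be a prime factor of $d'_\chi$ whose restriction is divisible by $h$. Then $h'$ is a simple factor, and $h'\in(y-1,\sigma_i-1)$ for some $i$.
\end{stmt}

\proof We first choose a point of $\mathrm{Spec}\,R[1/p]$. Such a point $z$ is a character of $\Ga\times Z$. It gives a representation $V=V_pE\otimes\chi z$ with dual $V^*=V_pE\otimes(\chi z)^{-1}$.

Call $z$ {\em bad} if $z(s)=1$, or if the ordinary quotient of $V$ or $V^*$ has invariants at some prime above $p$. The second condition holds only in codimension $\ge2$, because inertia has infinite image in $\Ga$ and $\alpha$ is not a root of unity. So the bad points on $h=0$ form a closed set of codimension $\ge2$. A component of it of codimension $2$ lies on $gs=1$ only for those $g$ on one affine line of $Z$. Likewise (i) fails only on finitely many lines. As $r\ge2$, we can take $g\notin Z^p$ off all these lines.

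By (i), $\bar h$ is prime to $y-1$. Thus $h=y-1=0$ has a component of codimension $2$ in characteristic $0$. On it we pick a closed point $z$ that is not bad.

Next we choose primes. Let $H=H^1(C\otimes z)$, and let $H^*$ be the $H^1$ of the dual Selmer complex, which is dual to $H^2(C\otimes z)$. Both have the same dimension $e$, and $e\ge1$ because $d_\chi(z)=0$. Since $z$ is not bad and $\chi$ is ramified at $\Si$, the local $H^0$-terms of both complexes vanish at $z$. So classes in $H$ and $H^*$ are determined by their global components.

After scaling, a global component is given by a sequence of cocycles on $G_{Fk}$ modulo growing powers of $p$. Their limit is a cocycle on the ultrapower $\mathfrak G$ of $G_{Fk}$. If this limit is a coboundary, then a fixed multiple of the sequence consists, modulo each power of $p$ and for almost all $n$, of coboundaries. Hence $H$ and $H^*$ embed in the abstract cohomology groups $H^1(\mathfrak G,V)$ and $H^1(\mathfrak G,V^*)$.

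Let $\mathfrak G_0$ be the kernel of $\mathfrak G\to\mathrm{GL}_2(\zp)\times\Ga\times Z\times\mathrm{im}\,\chi$. The image contains $\mathrm{SL}_2(\zp)$, whose central element $-1$ acts as $-1$. So a non-zero class restricts to a non-zero equivariant homomorphism on $\mathfrak G_0$, and its values span $V$, or $V^*$.

There is a $\tau\in\mathfrak G$ with image $\big(\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right),s,g,1\big)$. As $z(y)=1$, the spaces $V/(\tau-1)V$ and $V^*/(\tau-1)V^*$ are lines. Given non-zero classes in $H$ and $H^*$, we can multiply $\tau$ by an element of $\mathfrak G_0$ so that the values of both at $\tau$ are non-zero in these lines. Repeating this gives $\tau_1,\dots,\tau_e$ such that evaluation at them is an isomorphism, for $H$ and for $H^*$, onto the sum of $e$ lines.

By Chebotarev's theorem, choose new primes $w_{i,n}$ of $Fk$, of degree one and with distinct residue characteristics, whose Frobenius elements agree with the $n$-th components of the $\tau_i$ on large finite extensions. These extensions are to contain the fields of $\chi$, $\nu_n$, $E[p^n]$, $\Ga/\Ga^{p^n}$ and of the $n$-th cocycles of bases of $H$ and $H^*$. Then $\mathrm Nw_{i,n}\to1$.

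After lowering $m_n$, Lemma 2 gives for each $i$ a character $G_F\to\Z/p^{m_n}$ as follows. At the prime below $w_{i,n}$ it sends a generator of tame inertia to $1$ and the chosen Frobenius to $0$. It is locally trivial at the other $e-1$ new primes and at $\Si$, and its remaining ramified primes are silent. These $e$ characters are the new coordinates of the family $Z'$. The Frobenius elements at $w_{i,n}$ and at its complex conjugate tend to $gs$ and $gs^{-1}$, and their traces on $T_pE$ tend to $2$. This gives (ii).

Finally, localize the limit complex $C'$ at the point $z$, $\sigma_i=1$. The local complexes at the conjugate primes become acyclic, since $z(gs^{-1})=z(s)^{-2}\ne1$. At $w_i$, the operator $\Fr-1$ is equivalent to $\mathrm{diag}(1,(y-1)^2)$. So the local complex there is the Koszul complex whose last differential is
$$(a,b)\mapsto(y-1)^2a-(\sigma_i-1)b\,.$$
At $z$, the coordinate $a$ is the ramified part of a class and $b$ is its value at Frobenius.

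Since $H^*$ injects into its localizations at the $w_i$, duality shows that $H^2(C'\otimes z)$ maps isomorphically onto the sum of the $e$ local groups $H^2$. So $H^1(C'\otimes z)$ also has dimension $e$, and hence equals $H$. A minimal model of $C'$ at $z$ is therefore an $e\times e$ matrix with rows $(y-1)^2a_i-(\sigma_i-1)b_i$, where the matrix with rows $b_i$ is invertible. Consequently, in the local ring at $z$,
$$d'_\chi\equiv\text{unit}\cdot\textstyle\prod_i(\sigma_i-1)\mod(y-1)\,.$$
The factor $h'$ vanishes at $z$. So $h'^2$ does not divide $d'_\chi$, and $h'$ lies locally in one of the prime ideals $(y-1,\sigma_i-1)$, hence also globally. This proves Lemma 3.

\Section{3}{Separating conjugate characters}

We use Monsky's theorem ([13]; see [19] for general $O$): {\em the characters of finite order of $\Z_p^n$ at which a given set of elements of $O[[\Z_p^n]]$ vanishes form a finite union of cosets of subtori.} Here a subtorus is the group generated by the characters $\omega^t$, with $\omega\in\mu_{p^\infty}$ and $t$ in a saturated submodule of $\Hom(\Z_p^n,\zp)$. We call that submodule its lattice. Recall also that a power series vanishing at all characters of finite order is zero.

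\begin{stmt}{Lemma 4} For $h$ and $h'$ as in Lemma 3, either $h'$ divides $\theta'_\chi$, or $\bar h(x)$ divides $\bar\theta_\chi(x^{-1})$.
\end{stmt}

\proof Write $O[[\Ga]]=O[[S,T]]$ in such a way that $d'_\chi$ and $\theta'_\chi$ are associates of distinguished polynomials in $T$. This is possible because their reductions at $x=1$ are non-zero.

For each $b\in(\Z/\mathrm{ord}\,\chi)^\times$, apply Monsky's theorem to the coefficients, with respect to $S$, of the resultant of $h'(x)$ and $\theta'_{\chi^b}(x')$. We find that the pairs $(x,x')$ of finite order for which these two series have a common factor form finitely many cosets $\mathbb F$ of subtori. By (2.1), for every $\zeta$ there is an $a\in\Z_p^\times$ such that $(\zeta,\zeta^a)$ lies in one of the cosets belonging to $b\equiv a$.

Put $Y=\Hom(Z',\zp)$, and let $Y_0\subset Y$ consist of those $t$ that kill all $\sigma_i$. If $\mathbb F$ has lattice $M\subset Y\times Y$, then
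$$Y_{\mathbb F}=\{t:(t,at)\in M\ \text{for some}\ a\in\Z_p^\times\}$$
is closed. Call $\mathbb F$ {\em dominant} if $Y_{\mathbb F}$ has an interior point. In that case both projections of $M$ have finite index in $Y$. So $Y_1=\{t:(t,0)\in M\}$ and $Y_2=\{t:(0,t)\in M\}$ have equal rank. We claim:
\begin{equation}\tag{3.1}
\text{if $\mathbb F$ is dominant, then $Y_1\not\supset Y_0$, and $Y/Y_1$ has rank $\ge2$.}
\end{equation}
Let $\mathbb S$ be the subtorus with lattice $Y_1$. Given $x$ of finite order, pick $x'$ with $(x,x')\in\mathbb F$. Then $\theta'_{\chi^b}(x')$ shares a factor with $h'(xx_1)$ for each $x_1\in\mathbb S$. One of its finitely many prime factors serves for a Zariski dense set of $x_1$, and hence for all $x_1$. Thus the resultant of $h'(x)$ and $h'(xx_1)$ vanishes for all $x$. As $h'$ is prime, it is invariant, up to units, under translation by $\mathbb S$.

If $Y_1\supset Y_0$, the restriction of $h'$ is divisible by infinitely many translates of $y-1$. It would then be zero, contrary to (ii). If $Y/Y_1$ has rank $\le1$, then $\mathbb S$ and the subtorus $y=\sigma_i=1$ generate a subtorus of codimension $\le1$ on which $h'$ vanishes. Then $h'\sim y^j\sigma_i^{j'}-1$ for some $j,j'\in\zp$, with $j\ne0$ by (ii). So $h$ divides $y^j-1$, contrary to (i). This proves (3.1).

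For dominant $\mathbb F$, the lattice $M$ defines a linear map $Y\to(Y/Y_2)\otimes\Q_p$. On an open set this map is pointwise proportional to the projection, which has rank $\ge2$. So it is a constant multiple of the projection. Hence there is a unit $a_{\mathbb F}$ with $(t,a_{\mathbb F}t)\in M$ for all $t$, and $Y_1=Y_2$.

By (3.1) there is a $t_0\in Y_0$ such that $t_0(g)$ is a unit and $t_0$ lies in none of the lattices $Y_2$ of the dominant cosets. For dominant $\mathbb F$, the characters $\xi$ with $(1,\xi)\in\mathbb F$ form a coset of the subtorus with lattice $Y_2$. We can therefore choose $j$ so large that, for all dominant $\mathbb F$,
$$t\equiv t_0\bmod p^j\quad\text{and}\quad(1,\omega^t)\in\mathbb F\qquad\text{imply}\qquad\omega^{p^j}=1\,.$$
Take $t\equiv t_0\bmod p^j$ outside those lattices $Y_2$, and outside the nowhere dense sets $Y_{\mathbb F}$ of the other cosets.

Let $\omega$ run through roots of unity of growing order. One coset $\mathbb F$ contains infinitely many of the pairs $(\omega^t,\omega^{a't})$ provided by (2.1). Any limit point $a$ of the $a'$ has $(t,at)\in M$. So $\mathbb F$ is dominant and $a=a_{\mathbb F}\equiv b$. For one such pair put $\xi=\omega^{(a'-a)t}$. Then $(1,\xi)\in\mathbb F$, whence $\xi=\omega_0^{t_0}$ for a root of unity $\omega_0$. Moreover $(x,\xi x^a)\in\mathbb F$ for all $x$ of finite order. Therefore
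$$h'(x)\ \ \text{divides}\ \ \theta'_{\chi^a}(\xi x^a)\,.$$

As $\xi$ kills the $\sigma_i$, we may restrict this relation. By (ii) and (iii), both $h$ and $gs-1$ divide
$$\theta_{\chi^a}(\xi x^a)\cdot\big((\xi(g)g^as-1)(\xi(g)g^as^{-1}-1)\big)^{2e}\,.$$
By (i), $gs-1$ does not divide the first factor. So $a=\pm1$ and $\xi(g)=1$, and then $\xi=1$ because $t_0(g)$ is a unit. If $a=1$ we have the first alternative of the lemma. If $a=-1$, then $h$ is prime to the second factor, again by (i), and we have the other one. This proves Lemma 4.

\begin{stmt}{Proposition} $\Theta_{F,\Si}\sim d_{F,\Si}$ in $\La[A_{F,\Si}]$, for all admissible $F$ and $\Si$.
\end{stmt}

\proof Let $D(\chi)$ be the denominator of $\theta_\Si(\chi)/d_\Si(\chi)$ in lowest terms. It does not depend on $\Si$. In a silent family through $\chi$, let $D_\chi$ be the denominator of $\theta_\chi/d_\chi$. Its value at $x=1$ is a multiple of $D(\chi)$.

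Let $h$ be a prime factor of $D_\chi$. The element $s-1$ is fixed by Galois conjugation, so (2.1), at a sufficiently general $\zeta$, shows that it has the same multiplicity in $d_\chi$ and $\theta_\chi$. Thus $h\not\sim s-1$, and Lemma 3 applies. Let $D'$ be the denominator of $\theta'_\chi/d'_\chi$. By (ii), its restriction is a multiple of $D_\chi$, so $D'$ has a prime factor $h'$ as in (iii). Being a simple factor of $d'_\chi$ and a factor of $D'$, the element $h'$ does not divide $\theta'_\chi$. Lemmas 4 and 3 now give
\begin{gather}
\bar h(x)\ \text{ divides }\ \bar\theta_\chi(x^{-1})\,,\tag{3.2}\\
(y-1)D_\chi\ \text{ divides the restriction of }\ D'\,.\tag{3.3}
\end{gather}
We shall see that (3.2) bounds the denominators, while (3.3) makes them grow.

First, {\em every prime factor of $\overline{D(\chi)}$ divides $\bar d_\emptyset$.} In the silent family, each of $\bar d_\chi$ and $\bar\theta_\chi$ is the product of the $\overline{\mathcal E}_w$, for $w$ above the primes ramified in $\chi$, with a series whose value at $x=1$ is $\sim\bar d_\emptyset$. By (3.2) it is therefore enough to see that $\overline{\mathcal E}_w(x)$ and $\overline{\mathcal E}_{w'}(x^{-1})$ have no common factor.

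Write $\Fr_w=(\gamma_w,z_w)\in\Ga\times Z$. A common factor would make $(\gamma_w,z_w)$ and $(\gamma_{w'},z_{w'}^{-1})$ linearly dependent. As the $z_w$ belong to one basis, this forces $z_w=z_{w'}$ and $\gamma_w\gamma_{w'}=1$. But then $\mathrm Nw\cdot\mathrm Nw'$ would be a root of unity in $\zp$, which it is not.

Now suppose that some $\chi_0$, with set of ramified primes $\Si_0$, has $D(\chi_0)\not\sim1$. Call an admissible prime {\em good} if its reduced Euler factors on $\Ga$ are prime to $\bar d_\emptyset$. Silent primes are good. Consider all $\chi$ whose ramified primes outside $\Si_0$ are good. For them $\overline{D(\chi)}$ divides $\bar d_{\Si_0}$, by what we have just shown. So we can choose such a $\chi$ for which the order of vanishing $\delta\ge1$ of $\overline{D(\chi)}$ at the origin is maximal.

Carry out the construction above for this $\chi$. By (3.3), the reduction of $D'$ at $x=1$ has order $>\delta$.

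For almost all $n$, the primes below the $w_{i,n}$ are good. Indeed, the lines spanned by their Frobenius elements in $\Ga$ tend to the line of $s$ without being equal to it, whereas only finitely many lines contribute factors to $\bar d_\emptyset$.

Choose $\zeta$ of finite order at which the resultant of $D'$ and the corresponding numerator does not vanish. Then $D'(\zeta)$ is the denominator of $\theta'_\chi(\zeta)/d'_\chi(\zeta)$. So it divides the limit of the denominators $D(\chi\cdot\zeta\nu'_n)$, where the $\nu'_n$ define the family $Z'$. The reduction of that limit has order $\le\delta$. The reduction of $D'(\zeta)$ is that of $D'(1)$, and has order $>\delta$. This is a contradiction.

Hence $d_\Si(\chi)$ divides $\theta_\Si(\chi)$ for all $\chi$. They have associate non-zero reductions, so they are associates. The Weierstrass polynomials of $d_\Si$ and $\theta_\Si$ over the local ring $\zp[[S]][A_{F,\Si}]$, in suitable variables $S,T$, thus agree at every character. They are therefore equal, and the proposition follows.

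\Section{4}{Induced functions}

We return to $L/F$ and $P$, and assume the congruence condition of part (b). Let $\cP$ be the set of admissible primes of $F$ of norm $\equiv1\bmod p^m$. Let $\cG$ be the Galois group of the maximal pro-$p$ extension of $F$ unramified outside $\cP$, so that $\cG$ maps onto $P$.

For $U\le P$ let $F_U$ be its fixed field, and $A_U$ the abelianization of its preimage in $\cG$. For $U\le V$ we have the natural map $\mathrm N:A_U\to A_V$ and the transfer $\ver:A_V\to A_U$.

\begin{stmt}{Lemma 5} Let $j\le m-c$.

{\rm(a)} $A_U[p^j]$ has trivial image in $U^\ab$.

{\rm(b)} Let $U=\langle g\rangle\ne1$ be central in $V\le P$. If some $x\in A_U$ above $g$ is fixed by $V$ modulo $A_U[p^j]$, then $V$ is abelian.
\end{stmt}

\proof By class field theory $A_U=J/\mathcal R$. Here $\mathcal R=F_U^\times\otimes\zp$, and $J$ is the restricted product of the $p$-completed local multiplicative groups at the finite primes, with the units divided out at the primes not above $\cP$.

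By Lemma 2(a), an element of $\mathcal R$ that is a $p^j$-th power in $J$ is one in $\mathcal R$. The same lemma, with $n'$ large, shows that only the identity of $\mathcal R$ has finite order in $J$. So $A_U[p^j]$ is the image of $J[p^j]$, and $\mathcal R\times J[p^j]$ injects into $J$. The components of an element of $J[p^j]$ are roots of unity which are $p^{m-j}$-th powers. Their local symbols in $U^\ab$ are trivial, and (a) follows.

For (b), lift $x$ to $J$. For $v\in V/U$ we can write $v(x)/x=r_v\zeta_v$ uniquely, with $r_v\in\mathcal R$ and $\zeta_v\in J[p^j]$. The $r_v$ form a cocycle, so by Hilbert 90 we may assume that they are all $1$. As $U$ is central in $V$, the local symbols of $x$ in $U$ are then the same at all primes of $F_U$ above a given prime of $F_V$.

The product of all the local symbols is the generator $g$ of $U$. So, for some prime of $F_V$, the number of primes of $F_U$ above it is prime to $p$, and is thus $1$. Then $V=UD$, with $D$ a decomposition group of $L/F_V$. Finally, $D$ is abelian, because ramification is tame and the ramified primes have norm $\equiv1\bmod|P|$. This proves Lemma 5.

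All functions below are locally constant with values in $\zp$. Fix $g\ne1$ in $P$, put $U=\langle g\rangle$, and let $C$ now denote the centralizer of $g$. Let $X\subset A_U$ be the fibre above $g$. For $j\le m-c$ we introduce two modules.
\begin{itemize}
\item[] $\cC_j(g)$ consists of the functions on $X$ that are invariant under $C$ and under translation by $A_U[p^j]$. We regard them as class functions on $\cG$ supported above the class of $g$.
\item[] $\cS_j(g)\subset\cC_j(g)$ is spanned by the induced functions $\ind_Vf$. Here $V$ is an abelian subgroup of $P$ containing $g$, and $f$ is a function on $A_V$, supported above $g$ and invariant under $A_V[p^j]$. On $X$ one has $(\ind_Vf)(x)=\sum_{w\in C/V}f(\mathrm N(w^{-1}x))$.
\end{itemize}

\begin{stmt}{Lemma 6} If $j+c^2\le m-c$, then \ $\cC_{j+c^2}(g)\subset\cS_j(g)+p\,\cC_j(g)$\,.
\end{stmt}

\proof For $U\le V\le C$, let $X_j^V$ be the closed set of those $x\in X$ that are fixed by $V$ modulo $A_U[p^j]$. By Lemma 5 it is empty unless $V$ is abelian. Also $X^U_j=X$. The lemma follows from at most $c$ applications of the following step.

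{\em Suppose $\phi\in\cC_{j+c}(g)$ vanishes modulo $p$ on $X_{j+c}^{V}$ whenever $|V|>p^i$. Then there is a $\phi'\in\cS_j(g)$ such that $\phi-\phi'$ vanishes modulo $p$ on $X_j^V$ whenever $|V|\ge p^i$.}

Let $V$ be abelian of order $p^i$. For $x\in X^V_j$ we have $\ver\,\mathrm Nx\equiv x^{[V:U]}$ modulo $A_U[p^j]$. Hence, for $x,x'\in X_j^V$,
\begin{equation}\tag{4.1}
\mathrm Nx\equiv\mathrm Nx'\bmod A_V[p^j]\quad\Longrightarrow\quad x\equiv x'\bmod A_U[p^{j+c}]\,.
\end{equation}
So $\phi\bmod p$, restricted to $X^V_j$, descends to a continuous function $\bar\phi$ on the compact image $B$ of $X_j^V$ in $A_V/A_V[p^j]$.

The group $N_C(V)/V$ acts on $B$ and fixes $\bar\phi$. It acts freely on the support of $\bar\phi$. For if $w\notin V$ fixes the image of $x$, then (4.1) gives $x\in X_{j+c}^{\langle V,w\rangle}$, where $\phi$ vanishes modulo $p$. Choose an open and closed fundamental domain for this free action. Then choose a function $f_V$ on $A_V/A_V[p^j]$, supported above $g$, which reduces to $\bar\phi$ on that domain and to $0$ on the rest of $B$.

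At a point $x\in X_j^{V'}$, the terms of $(\ind_Vf_V)(x)$ are constant on the $V'$-orbits in $C/V$. So, modulo $p$, only the cosets fixed by $V'$ count. If $V'=V$, these form $N_C(V)/V$, and the sum is $\equiv\phi(x)$. If $|V'|\ge p^i$ and $V'$ is not conjugate to $V$ in $C$, there are none. Thus $\phi'=\sum_V\ind_Vf_V$ has the required property, where $V$ runs through the abelian subgroups of order $p^i$ between $U$ and $C$, up to conjugacy. This proves Lemma 6.

\Section{5}{Proof of the theorem}

Let $\rho=\ind_U^P\chi$ with $\chi$ linear. Both the $L$-values and the Selmer complex are compatible with induction. So the equation in (a) holds with
$$u(\rho)=\frac{\Omega_{F_U}}{\Omega^{[F_U:\Q]}}\cdot\frac{\Theta_{F_U,\Si}(\chi)}{\det\rho(\Phi)}\,.$$
By Lemma 1 and the proposition there is a unit $u_U\in\La[U^\ab]^\times$ with
\begin{equation}\tag{5.1}
\chi(u_U)=u(\ind_U^P\chi)\qquad\text{for all linear characters $\chi$ of $U$.}
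\end{equation}
All irreducible characters of $P$ are monomial, and $\det\rho(\Phi)\ne0$. This proves (a), and also (b) for abelian $P$. The function $u$ is multiplicative in $\rho$ and Galois equivariant over $W$. Changing $\Si$, or the choice of $\Phi$, changes it by an element of $\Det(\La[P]^\times)$.

Now assume the congruence condition. We work in a finite quotient $\tilde P$ of $\cG$ lying above $P$. The argument below uses finitely many functions on $\cG$ and on the groups $A_U$, and their choice does not depend on $u$. We take $\tilde P$ so large that all of them are defined at its level. From now on $u$ is the function attached to $\tilde P$. For $U\le P$, the unit $u_U$ is the one given by (5.1) for the preimage of $U$ in $\tilde P$. We regard elements of group rings as measures, so that they can be evaluated on functions.

Dividing $u$ by an element of $\Det(\La[\tilde P]^\times)$ preserves the existence of the units in (5.1). So we may assume $u_P=1$. Then $\overline{u(\rho)}=1$ for all $\rho$. Indeed, $\overline{u(\ind\,\chi)}=\overline{u(\ind\,1)}$ by (5.1), and passing to a subgroup of index $p$ raises this element to the $p$-th power.

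Hence $\rho\mapsto\log u(\rho)$ extends to a linear form $\ell$ on class functions, which takes $\zp$-valued functions to $\La[1/p]$. It satisfies $\ell(\ind_Vf)=(\log u_V)(f)$. Let $\Psi$ act as Frobenius on $W$ and as the $p$-th power on group elements, and write $\phi^{(p)}(x)=\phi(x^p)$. As in [17], we form the logarithms
$$t(\phi)=\ell(\phi)-\tfrac1p\Psi\ell(\phi^{(p)})\,,\qquad t_V=\tfrac1p\log\big(u_V^p/\Psi u_V\big)\,.$$
The measures $t_V$ are integral, because $u_V^p\equiv\Psi u_V\bmod p$.

\begin{stmt}{Lemma 7} $t(\phi)\in\La$ for every $\zp$-valued class function $\phi$ on $P$.
\end{stmt}

\proof We start with a bound for the denominators. Let $\phi\in\cC_0(g)$ and $U=\langle g\rangle\ne1$. Then $\ind_U\phi=[C:U]\phi$. As $X$ contains no $p$-th power of $A_U$, we get $[C:U]\ell(\phi)=t_U(\phi)\in\La$. The class function $\phi^{(p)}$ on $\cG$ is a sum of members of modules $\cC_0(g')$ with $g'^p=g$, because above $g'$ the $p$-th power map is the transfer $A_{\langle g'\rangle}\to A_U$. Hence
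\begin{equation}\tag{5.2}
p^{c+1}\,t(\cC_0(g))\subset\La\,.
\end{equation}

Next we relate $t_V$ to $t$. For a function $f$ on $A_V$ and $x\in\cG$, put
$$(I_nf)(x)=\sum f(w^{-1}x^{p^n}w)\,,$$
where the sum has one term for each orbit of length $p^n$ of $x$ on $P/V$, and $w\in\cG$ represents a coset in that orbit. So $I_0=\ind_V$. Counting orbits gives
$$(I_0f)^{(p)}=I_0(f^{(p)})+pI_1f\qquad\text{and}\qquad(I_nf)^{(p)}=pI_{n+1}f\quad(n\ge1)\,.$$
It follows that $t_V(f)=t(I_0f)+\Psi\ell(I_1f)$, and that $\ell(I_nf)=t(I_nf)+\Psi\ell(I_{n+1}f)$ for $n\ge1$. Thus
\begin{equation}\tag{5.3}
t_V(f)=t(\ind_Vf)+\sum_{n\ge1}\Psi^n\,t(I_nf)\,.
\end{equation}
This is the map Res of [17,\,\S1], written in terms of functions.

Let $V$ and $f$ be as in the definition of $\cS_j(g)$, and let $n\ge1$. Then $I_nf$ is supported above elements $g'$ of larger order than $g$. Above each of them it is a sum of composites of $f$ with homomorphisms $A_{\langle g'\rangle}\to A_V$, made up of a transfer, a conjugation and $\mathrm N$. So $I_nf$ is a sum of members of the modules $\cC_j(g')$.

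Suppose that $t$ is integral on $\cC_j(g')$ for all $g'$ of larger order than $g$. By (5.3) it is then integral on $\cS_j(g)$. Applying Lemma 6 a total of $c+1$ times gives
$$\cC_{j+(c+1)c^2}(g)\subset\cS_j(g)+p^{c+1}\cC_j(g)\,.$$
So, by (5.2), $t$ is integral on $\cC_{j+(c+1)c^2}(g)$.

We start with $j=0$ and the elements of maximal order, and descend. There are at most $c$ steps, so $j$ never exceeds $c^3(c+1)=m-c$. For a given function, the descent calls on only finitely many others, as required for the choice of $\tilde P$. We conclude that $t$ is integral on the characteristic function of each class $\ne1$ of $P$. Since $u(1)=1$, it vanishes on the constant function. This proves Lemma 7.

Let $\mathfrak a$ be the kernel of $\La[P]\to\La[P^\ab]$. By Lemma 7, $t$ defines an element of the free $\La$-module on the conjugacy classes of $P$. Because $u_P=1$, this element lies in the image of $\mathfrak a$. The integral logarithm of Oliver and Taylor maps $1+\mathfrak a$ onto that image. This holds over any $p$-adically complete noetherian domain of characteristic $0$ in which $p$ is prime and which has a lift of Frobenius [4,\,\S3], so it holds over $\La$.

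Lift a suitable element of $1+\mathfrak a$ to $\La[\tilde P]^\times$, and divide $u$ by its determinant. We may then assume that $t$ vanishes on all class functions of $P$. The image of $u_P$ in $\La[P^\ab]$ is still $1$. For class functions $\phi$ on $P$ we now have $\ell(\phi)=\frac1p\Psi\ell(\phi^{(p)})$. Iterating leads to a constant function, on which $\ell$ vanishes. Hence $u(\rho)$ is a root of unity of $p$-power order for every character $\rho$ of $P$.

It remains to remove these roots of unity. Let $z_U$ be the image of $u_U$ in $\La[U^\ab]$. By Fourier inversion its coefficients lie in $W\cap\Z[\mu_{p^\infty},1/p]=\Z$. It has $p$-power order, so Higman's theorem on torsion units gives $z_U\in U^\ab$. We know that $z_P=1$. Let $U$ have index $p$ in $V$, and suppose $z_V=1$. We show that $z_U=1$.

Let $\phi$ be the characteristic function of the kernel of $A_U\to U^\ab$. Two $V$-fixed points of $A_U$ with the same image under $\mathrm N$ have the same $p$-th power. By Lemma 5(a), $\phi$ takes the same value at both. So there is a function $f$ on $A_V$ such that $\phi-f\circ\mathrm N$ vanishes on the fixed points. Being $V$-invariant, this difference is a trace from the action of $V/U$. As $u_U$ is $V$-invariant, we get
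$$u_U(\phi)\equiv u_U(f\circ\mathrm N)\mod p\,.$$
By (5.1), the image of $u_U$ under $\mathrm N$ is the product of the twists of $u_V$ by the characters of $V/U$. This product is $\equiv u_V^p\equiv\Psi u_V\bmod p$. Moreover $f(x^p)=f(\mathrm N\,\ver\,x)=\phi(\ver\,x)$ for $x\in A_V$, since $\ver\,x$ is a fixed point. Therefore
$$u_U(\phi)\equiv\Psi\big(u_V(\phi\circ\ver)\big)=1\mod p\,,$$
where the last equality holds because $\phi\circ\ver$ factors through $V^\ab$ and $z_V=1$. The left side is the coefficient of $1$ in the group element $z_U$. So $z_U=1$.

By descending induction $z_U=1$ for all $U\le P$. Thus $u$ is trivial on the monomial characters of $P$, hence on all of them. The original $u$ was altered only by determinants of units, so it lies in $\Det(\La[P]^\times)$. This proves the theorem.

\bigskip\bigskip
{\sc References}
\begin{enumerate}\small\itemsep0pt
\item[{[1]}] Bouganis, Th., {\em Special values of $L$-functions and false Tate curve extensions.} J. London Math. Soc. {\bf 82} (2010)
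\item[{[2]}] Bouganis, Th. and Venjakob, O., {\em On the non-commutative main conjecture for elliptic curves with complex multiplication.} Asian J. Math. {\bf 14} (2010)
\item[{[3]}] Burungale, A., Castella, F. and Skinner, C., {\em Base change and Iwasawa main conjectures for $\mathrm{GL}_2$.} arXiv:2405.00270
\item[{[4]}] Chinburg, T., Pappas, G. and Taylor, M.J., {\em $K_1$ of a $p$-adic group ring I. The determinantal image.} J. Algebra {\bf 326} (2011)
\item[{[5]}] Coates, J., Fukaya, T., Kato, K., Sujatha, R. and Venjakob, O., {\em The $\mathrm{GL}_2$ main conjecture for elliptic curves without complex multiplication.} Publ. Math. IH\'ES {\bf 101} (2005)
\item[{[6]}] Delbourgo, D. and Ward, T., {\em Non-abelian congruences between $L$-values of elliptic curves.} Ann. Inst. Fourier {\bf 58} (2008)
\item[{[7]}] Fukaya, T. and Kato, K., {\em A formulation of conjectures on $p$-adic zeta functions in non-commutative Iwasawa theory.} Amer. Math. Soc. Transl. (2) {\bf 219} (2006)
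\item[{[8]}] Hida, H., {\em On $p$-adic $L$-functions of $\mathrm{GL}(2)\times\mathrm{GL}(2)$ over totally real fields.} Ann. Inst. Fourier {\bf 41} (1991)
\item[{[9]}] Kakde, M., {\em The main conjecture of Iwasawa theory for totally real fields.} Invent. Math. {\bf 193} (2013)
\item[{[10]}] Kriz, D. and Nordentoft, A.C., {\em Horizontal $p$-adic $L$-functions.} arXiv:2310.20678
\item[{[11]}] Kumar, A., {\em Horizontal Iwasawa theory and applications.} arXiv:2612.08228
\item[{[12]}] Mazur, B. and Rubin, K., {\em Kolyvagin systems.} Memoirs of the AMS {\bf 168} (2004)
\item[{[13]}] Monsky, P., {\em On $p$-adic power series.} Math. Ann. {\bf 255} (1981)
\item[{[14]}] Nekov\'a\v r, J., {\em Selmer complexes.} Ast\'erisque {\bf 310} (2006)
\item[{[15]}] Perrin-Riou, B., {\em Fonctions $L$ $p$-adiques associ\'ees \`a une forme modulaire et \`a un corps quadratique imaginaire.} J. London Math. Soc. {\bf 38} (1988)
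\item[{[16]}] Pollack, R. and Weston, T., {\em On anticyclotomic $\mu$-invariants of modular forms.} Compositio Math. {\bf 147} (2011)
\item[{[17]}] Ritter, J. and Weiss, A., {\em Equivariant Iwasawa theory: an example.} Documenta Math. {\bf 13} (2008)
\item[{[18]}] Ritter, J. and Weiss, A., {\em On the ``main conjecture'' of equivariant Iwasawa theory.} J. Amer. Math. Soc. {\bf 24} (2011)
\item[{[19]}] Serban, V., {\em An infinitesimal $p$-adic multiplicative Manin--Mumford conjecture.} J. Th\'eor. Nombres Bordeaux {\bf 30} (2018)
\item[{[20]}] Serre, J.-P., {\em Topics in Galois theory.} Jones and Bartlett (1992)
\item[{[21]}] Skinner, C. and Urban, E., {\em The Iwasawa main conjectures for $\mathrm{GL}_2$.} Invent. Math. {\bf 195} (2014)
\item[{[22]}] Sweeting, N., {\em Kolyvagin's conjecture and patched Euler systems in anticyclotomic Iwasawa theory.} Preprint (2020)
\item[{[23]}] Vatsal, V., {\em Special values of anticyclotomic $L$-functions.} Duke Math. J. {\bf 116} (2003)
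\item[{[24]}] Wan, X., {\em The Iwasawa main conjecture for Hilbert modular forms.} Forum Math. Sigma {\bf 3} (2015), e18
\end{enumerate}

\end{document}
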